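\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FGg}{\mathcal{F}_{\mathcal{G},\gamma}}
\newcommand{\dm}{\mbox{-}\mathrm{dim}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Sharp $L_p$-norm Sauer-Shelah Lemma\\ for Margin Multi-category Classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized Sauer-Shelah lemma bounds the packing numbers of a margin
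classifier with $C$ categories in terms of the fat-shattering dimensions of
its classes of component functions. We determine the exact order of this
bound in every $L_p$-norm, $1 \le p \le \infty$, jointly in $p$, $C$, the
dimension, the range, the margin and the sample size. Suppose that the
component classes have range $[-M,M]$ and dimension at most $d \ge 2$ at the
scale $\epsilon/3$, and that the margin functions are truncated at
$\gamma \ge 8\epsilon$. For finite $p$ and large samples, the logarithm of the
$\epsilon$-packing number is then, in the worst case, of order
$$
Cd \left( \ln \frac{CM}{\epsilon} + p \ln \frac{\gamma}{\epsilon} + p^2 \right).
$$
At smaller scales, the exponent $2$ in the upper bound decreases to $1$.
We deduce guaranteed risks with an optimal dependency on $C$. When the
dimensions grow polynomially, this dependency is through $C \ln C$, except at
the critical growth rate, where the logarithm disappears for large samples.
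\end{abstract}

\section{Introduction}

When nothing is known about a margin multi-category classifier beyond the
learnability of its classes of component functions, guaranteed risks are
derived from the fat-shattering dimensions of these classes. The step that
decides their quality is the passage from the dimensions to the metric
entropy of the margin functions. Guermeur \cite{Gue17} performed it in every
$L_p$-norm by combining a decomposition lemma, which treats the $C$ categories
separately, with a Sauer-Shelah lemma for a single class. Better bounds for a
single class are available
\cite{RudVer06,MusLauGue19,AiyManMorShaWak26,AloHanMorWak26}.
Once they are inserted in the decomposition, however, the contributions of
$C$, of $p$ and of the range multiply one another, or enter the scale at which
the dimensions are measured.

This article shows that these contributions add up. We handle all the
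categories in a single combinatorial argument and obtain an $L_p$-norm
Sauer-Shelah lemma that holds at every scale $\kappa\epsilon$ with
$\kappa < 1/2$, a threshold that cannot be raised. For $1/4 < \kappa < 1/2$, we
prove a matching lower bound in all the parameters. The lemma is then used to
find the optimal form of the two guaranteed risks of \cite{Gue17}.

Section~\ref{sec:framework} fixes the framework. Section~\ref{sec:master}
contains the main results, the upper bound (Theorem~\ref{th:master}) and the
lower bound (Theorem~\ref{th:lower}). Sections~\ref{sec:infty}
and~\ref{sec:two} apply them in the $L_\infty$-norm and in the $L_2$-norm.
Section~\ref{sec:conclusions} states what remains open. The combinatorial
lemmas and the constructions are in the appendix.

\section{Margin multi-category classifiers}
\label{sec:framework}

We work in the framework of \cite{Gue17}. We write
$[n] = \{1,\ldots,n\}$. The notation $u \lesssim v$, or $v \gtrsim u$, means that
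$u \le Kv$ for a positive constant $K$. This constant may depend on the
parameters named $\kappa$, $J$ and $d_\G$ when they are present, and on nothing
else.

\subsection{Theoretical framework}

There are $C \ge 3$ categories. The pair $Z = (X,Y)$ has an unknown law $P$ on
$\mathcal{Z} = \mathcal{X} \times [C]$, and $Z_1,\ldots,Z_m$ are independent
copies of $Z$. All the suprema considered are assumed to be measurable.

\begin{definition}[Classifiers and margin functions]
\label{def:G}
Let $\G = \prod_{k=1}^C \G_k$, where each $\G_k$ is a uniform Glivenko-Cantelli
class of functions from $\mathcal{X}$ into $[-M,M]$, with $M \ge 1$. For
$g \in \G$ and $\gamma \in (0,1]$, let
$$
f_g(x,y) = \frac12 \Big( g_y(x) - \max_{k \ne y} g_k(x) \Big), \qquad
f_{g,\gamma} = \pi_\gamma \circ f_g,
$$
where $\pi_\gamma(u) = \min(\max(u,0),\gamma)$. The classes of these functions
are denoted by $\F_\G$ and $\FGg$.
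\end{definition}

\begin{definition}[Risks]
The risk of $g$ is $L(g) = P(f_g(Z) \le 0)$. Its empirical margin risk is
$L_{\gamma,m}(g) = \frac1m \sum_{i=1}^m \phi_\gamma(f_g(Z_i))$, where
$\phi_\gamma$ is either the indicator loss
$\phi_{\infty,\gamma}(u) = \one_{\{u < \gamma\}}$ or the truncated hinge loss
$\phi_{2,\gamma}(u) = 1 - \pi_\gamma(u)/\gamma$.
\end{definition}

\subsection{Scale-sensitive capacity measures}

Let $\F$ be a class of real-valued functions on a set $\mathcal{T}$.

\begin{definition}[Rademacher complexity]
Let $\sigma_1,\ldots,\sigma_m$ be independent uniform signs. Given
$t_1,\ldots,t_m \in \mathcal{T}$, set
$\hat R_m(\F) = \E \sup_{f \in \F} \frac1m \sum_{i} \sigma_i f(t_i)$. The
expectation of $\hat R_m(\F)$ with respect to a random $m$-sample is $R_m(\F)$.
\end{definition}

\begin{definition}[Uniform packing numbers]
For $\mathbf{t}_n \in \mathcal{T}^n$ and $p \in [1,\infty]$, let
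$d_{p,\mathbf{t}_n}(f,f') = (\frac1n \sum_i |f(t_i) - f'(t_i)|^p)^{1/p}$, with
the maximum over $i$ if $p = \infty$. Then $\M_p(\epsilon,\F,n)$ is the supremum
over $\mathbf{t}_n$ of the cardinalities of the subsets of $\F$ whose elements
are pairwise at distance at least $\epsilon$.
\end{definition}
A maximal $\epsilon$-separated subset is a proper $\epsilon$-net, so that our
upper bounds also hold for the covering numbers used in \cite{Gue17}.

\begin{definition}[Fat-shattering dimension]
A finite set $S \subset \mathcal{T}$ is $\theta$-shattered by $\F$ if there is
$b : S \to \mathbb{R}$ such that for every $l \in \{-1,1\}^S$, some $f \in \F$
satisfies $l(t)(f(t) - b(t)) \ge \theta$ for all $t \in S$. The largest
cardinality of such a set is $\theta\dm(\F)$.
\end{definition}

\section{$L_p$-norm Sauer-Shelah Lemma}
\label{sec:master}

\subsection{Master lemma}

The place of the decomposition lemma of \cite{Gue17} is taken by a result
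that deals directly with maxima of component functions. A {\em site} $t$ is
given by a point $x_t \in \mathcal{X}$ and a nonempty set
$\Lambda_t \subset [C]$. It defines the quantity
$h_t(g) = \max_{k \in \Lambda_t} g_k(x_t)$. A sequence
$\mathbf{z}_n = ((x_i,y_i))_{i \in [n]}$ has $2n$ sites, namely
$(x_i,\{y_i\})$ and $(x_i,[C] \setminus \{y_i\})$ for $i \in [n]$. For a finite
set $E \subset \G$, let
$$
\osc(E,\mathbf{z}_n) = \max_t \max_{g,g' \in E} |h_t(g) - h_t(g')|,
$$
where $t$ ranges over these sites. For $g,g' \in E$ and $i \in [n]$,
\begin{equation}
\label{eq:osc}
|f_{g,\gamma}(z_i) - f_{g',\gamma}(z_i)| \le |f_g(z_i) - f_{g'}(z_i)|
\le \osc(E,\mathbf{z}_n).
\end{equation}
We call $\ln(|E|/|E'|)$ the {\em cost} of passing from $E$ to a nonempty
subset $E'$.

\begin{lemma}[Localization lemma]
\label{lem:loc}
Let $\theta,\omega,D > 0$ and $J,r \in \mathbb{N}^*$, and suppose that
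$\sum_{k=1}^C \theta\dm(\G_k) \le D$. Let $\ell = \ln(e + n/D)$. Every finite
nonempty set $E \subset \G$ with $\osc(E,\mathbf{z}_n) \le \omega$ has a nonempty
subset $E'$ such that
$$
\osc(E',\mathbf{z}_n) < 2\theta \Big( 2r - 1 + \frac1J \Big)
\quad \mbox{and} \quad
\ln \frac{|E|}{|E'|} \lesssim
D \left( \ln \Big( C \Big( 1 + \frac{\omega}{\theta} \Big) \Big)
+ \ell^{1 + \frac1r} \right).
$$
\end{lemma}

\begin{proof}
If $D < 1$, all the dimensions vanish. Two functions of $\G_k$ then differ by
less than $2\theta$ at every point, and $E' = E$ is suitable. Suppose that
$D \ge 1$. Set $\eta = 2\theta/J$, $V = 2 + \omega/\eta$ and
$\lambda = \lceil \ell \rceil$, so that $n \le De^\lambda$. For each site $t$ and
each $k \in \Lambda_t$, let
$$
a_t = \min_{g \in E} \lceil h_t(g)/\eta \rceil, \qquad
\xi_{k,t}(g) = \max ( \lceil g_k(x_t)/\eta \rceil, a_t ), \qquad
H_t = \max_{k \in \Lambda_t} \xi_{k,t}.
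$$
On $E$, we have $H_t = \lceil h_t/\eta \rceil$, and the values of $H_t$ and of
the $\xi_{k,t}$ lie in a set of at most $V$ consecutive integers. It suffices to
confine each $H_t$ to an interval of length $(2r-1)J$.

\paragraph{Cleaning}
The following operation will be used twice. Let $A \subset E$ carry the uniform
probability, and suppose that each site has an exceptional event of
probability at most $4e^{-\lambda}$. The expected number of exceptional sites
is at most $8D$, so at least half of the elements of $A$ have at most $16D$ of
them. For such an element $g$, record the set of pairs $(t,H_t(g))$ with $t$
exceptional. By (\ref{eq:binom}), there are at most
$(e(1 + 2nV/(16D)))^{16D}$ records. Keep the elements having the most frequent
one. The cost is $\lesssim D(\lambda + \ln V)$. On the resulting set, every site
is either never exceptional or {\em frozen}, meaning that $H_t$ is constant.

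\paragraph{First stage}
Apply Lemma~\ref{lem:comb} with $\alpha = 2$ and $Q = 2nCV$. Use its
conclusion~(a) with $\lambda$ in place of $r$, noting that
$2^\lambda/2 \ge \lambda$, use its conclusion~(b), and clean. At a cost
$\lesssim D(\lambda + \ln(CV))$, we obtain a set $E_1$ with the following
property. For each site $t$ that is not frozen, there are integers $a'_t$, $c_t$
and a set $\Lambda'_t \subset \Lambda_t$ with $|\Lambda'_t| \le e^{3\lambda}$ such
that, everywhere on $E_1$,
\begin{equation}
\label{eq:stage1}
a'_t \le H_t \le a'_t + 2\lambda J, \qquad H_t \ge c_t, \qquad
\xi_{k,t} \le c_t + J \ \mbox{ for } k \in \Lambda_t \setminus \Lambda'_t.
\end{equation}
If $\Lambda'_t$ is empty, then $H_t \in [c_t,c_t + J]$ and the site needs no
further treatment.

\paragraph{Second stage}
For the remaining sites, replace $\Lambda_t$ with $\Lambda'_t$ and $a_t$ with
$\max(a_t,a'_t)$. This defines $\xi'_{k,t} = \max(\xi_{k,t},a'_t)$ and
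$H'_t = \max_{k \in \Lambda'_t} \xi'_{k,t}$. By (\ref{eq:stage1}), on $E_1$ we have
$\xi'_{k,t} \in [a'_t,a'_t + 2\lambda J]$ and
\begin{equation}
\label{eq:sandwich}
\max(H'_t,c_t) \le H_t \le \max(H'_t,c_t + J).
\end{equation}
Lemma~\ref{lem:comb} thus applies to $E_1$ with
$Q = 2n \cdot e^{3\lambda} \cdot 2\lambda J \le 4JDe^{5\lambda}$. The point of the
first stage is that this bound on $Q/D$ involves neither $C$ nor $V$. Take
$\alpha = (2\lambda)^{1/r}$, at a cost $\lesssim D\lambda^{1+1/r}$. By~(a), $H'_t$
lies in an interval $[b_t,b_t + (2r-1)J]$ outside an event of probability at most
$2e^{-\lambda}$. Clean again. For the sites that are still not frozen,
(\ref{eq:sandwich}) gives $0 \le H_t - \max(b_t,c_t) \le (2r-1)J$. Adding up the
costs completes the proof.
\end{proof}

\begin{theorem}[Master lemma]
\label{th:master}
Let $\G$ satisfy Definition~\ref{def:G}. Let $0 < \epsilon \le \gamma \le 1$,
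$\kappa \in (0,\frac12)$ and $r \in \mathbb{N}^*$, and let $D > 0$ satisfy
$$
\sum_{k=1}^C \Big( \frac{\kappa\epsilon}{2r-1} \Big)\dm(\G_k) \le D.
$$
For $p \in [1,\infty]$ and $n \in \mathbb{N}^*$, set
\begin{equation}
\label{eq:lsq}
\ell = \ln \Big( e + \frac nD \Big), \qquad
s = \min \Big( \ell, p \ln \frac{e\gamma}{\epsilon} \Big), \qquad
q = \min(\ell,p).
\end{equation}
Then, with a constant depending on $\kappa$ only,
\begin{equation}
\label{eq:master}
\ln \M_p(\epsilon,\FGg,n) \lesssim
D \left( \ln \frac{CM}{\epsilon} + s + q^{1 + \frac1r} \right).
\end{equation}
\end{theorem}

\begin{proof}
Note that $1 \le q \le s$. The hypothesis remains true when $r$ is decreased,
and $q^{1/\lceil q \rceil} \le e$, so we may assume that $r \le \lceil q \rceil$.
Let $\theta = \kappa\epsilon/(2r-1)$. Then
\begin{equation}
\label{eq:range}
\ln(C(1 + 2M/\theta)) \lesssim \ln(CM/\epsilon) + q.
\end{equation}
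Choose $J$, depending on $\kappa$ only, such that $\rho = 2\kappa(1 + 1/J) < 1$.
With the parameter $r$, Lemma~\ref{lem:loc} gives an oscillation smaller than
$\rho\epsilon$. With $ur$ in place of $r$, for $u \in \mathbb{N}^*$, it gives an
oscillation smaller than $2u\epsilon$.

Let $E \subset \G$ be a finite set, with $|E| \ge 2$, whose functions
$f_{g,\gamma}$ are pairwise $\epsilon$-separated for $d_{p,\mathbf{z}_n}$. If
$p = \infty$, apply Lemma~\ref{lem:loc} with $\omega = 2M$. By (\ref{eq:osc}),
$E'$ is a singleton, and (\ref{eq:master}) follows.

Suppose that $p$ is finite. Set $u = 2 + \lceil \ln(s)/r \rceil$ and
$$
(r_0,r_1,r_2) = (r,2r,ur), \qquad
(\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_3)
= (\rho\epsilon,4\epsilon,2u\epsilon,\gamma), \qquad
\delta_j = \frac{1-\rho}{3} \Big( \frac{\epsilon}{\epsilon_{j+1}} \Big)^p .
$$
Every $\Delta \in [0,\gamma]$ satisfies
$\Delta^p \le \epsilon_0^p + \sum_{j=0}^2 \epsilon_{j+1}^p
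\one_{\{\Delta \ge \epsilon_j\}}$. Hence, for distinct $g,g' \in E$, there is
$j \in \{0,1,2\}$ such that $|f_{g,\gamma} - f_{g',\gamma}| \ge \epsilon_j$ on a
proportion at least $\delta_j$ of the points: otherwise, the $p$-th power of
their distance would be smaller than $(\rho^p + 1 - \rho)\epsilon^p \le \epsilon^p$.

Let $(i_v)$ and $(n_j)$ be given by Lemma~\ref{lem:extraction}. Apply
Lemma~\ref{lem:loc} three times in succession, for $j = 0,1,2$, with
$\omega = 2M$, the parameter $r_j$, and the distinct points among
$z_{i_1},\ldots,z_{i_{n_j}}$. On these points the final set has oscillation
smaller than $\epsilon_j$, for each $j$, so it is a singleton. Put
$X = \ln|E|/D$ and $\lambda_j = \min(\ell,\ln(1/\delta_j))$. Application $j$
involves at most $\min(n,4DX/\delta_j)$ points, so the logarithm that plays the
part of $\ell$ in it is at most $\lambda_j + \ln(e + 4X)$. With
(\ref{eq:range}), this gives
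\begin{equation}
\label{eq:self}
X \lesssim \ln \frac{CM}{\epsilon} + q + \sum_{j=0}^2 \lambda_j^{1 + 1/r_j}
+ \ln^2(e + 4X).
\end{equation}
We have $\lambda_0 \lesssim q$, $\lambda_1 \lesssim q\ln(2u)$ and
$\lambda_2 \lesssim s$. The term $j = 0$ is $\lesssim q^{1+1/r}$. The term $j = 2$
is $\lesssim s$, because $ur \ge \ln s$. Since
$\ln^{3/2}(2u) \lesssim e^{u/4} \lesssim s^{1/(4r)}$, the term $j = 1$ is at most a
constant times
$$
q^{1 + \frac1{2r}} s^{\frac1{4r}}
= q^{1 + \frac3{4r}} \Big( \frac sq \Big)^{\frac1{4r}}
\le \big( q^{1 + \frac1r} \big)^{\frac34} s^{\frac14}
\le q^{1 + \frac1r} + s.
$$
Finally, $\ln^2(e + 4X) = o(X)$ as $X \to \infty$, so the last term of
(\ref{eq:self}) can be removed by increasing the constant.
\end{proof}

\begin{corollary}[Single class]
\label{cor:single}
Let $\F$ be a class of functions with values in $[-M,M]$, let
$\epsilon \in (0,2M]$, and let $\kappa$ and $r$ be as above. If $d > 0$ and
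$(\frac{\kappa\epsilon}{2r-1})\dm(\F) \le d$, then for all $n$ and all finite
$p \ge 1$,
$$
\ln \M_p(\epsilon,\F,n) \lesssim dp \Big( \ln \frac{4M}{\epsilon} + p^{\frac1r} \Big),
\qquad
\ln \M_\infty(\epsilon,\F,n) \lesssim
d \Big( \ln \frac{4M}{\epsilon} + \ln^{1 + \frac1r} \Big( e + \frac nd \Big) \Big).
$$
\end{corollary}

\begin{proof}
We may assume that $\F$ is finite and, after an affine change of scale, that
its range is $[0,1]$. Take $\G = \F \times (-\F) \times \{-1\}$ and $\gamma = 1$.
For $g = (f,-f,-1)$, we have $f_{g,\gamma}(\cdot,1) = f$.
\end{proof}

\subsection{Optimality}

For $r = 1$, none of the terms of (\ref{eq:master}) can be improved.

\begin{theorem}[Matching lower bound]
\label{th:lower}
Let $\kappa \in (\frac14,\frac12)$, let $C \ge 3$ and $d \ge 2$ be integers, and let
$0 < 8\epsilon \le \gamma \le 1 \le M$, $p \in [1,\infty]$ and
$n \ge Cd\ln(CM/\epsilon)$. Define $s$ and $q$ by (\ref{eq:lsq}) with $D = Cd$. There
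is a finite class $\G$ satisfying Definition~\ref{def:G}, with
$(\kappa\epsilon)\dm(\G_k) \le d$ for all $k$, such that
$$
\ln \M_p(\epsilon,\FGg,n) \gtrsim Cd \left( \ln \frac{CM}{\epsilon} + s + q^2 \right).
$$
If the term $q^2$ is omitted, the classes $\G_k$ can be chosen of dimension at
most $d$ at every scale.
\end{theorem}

\begin{proof}
It suffices to obtain the largest of the three terms. The first one exceeds
$1$, so in the second and third cases we may assume that $s$, respectively $q$,
exceeds a suitable constant. Let $b = d\lfloor C/2 \rfloor$. Then $b \ge Cd/3$ and
$\ln(n/b) \ge \ell - 1$.

\paragraph{First term}
Lemma~\ref{lem:shatter}(b) with $\beta = 8\epsilon$ provides
$\gtrsim Cd\ln(CM/\epsilon)$ points on which $\FGg$ realizes every
$\{0,\beta\}$-valued function. Keep $n$ of them if there are more, and apply
Lemma~\ref{lem:code} with $n_0 = 1$ and $N = 2$.

\paragraph{Second term}
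Let $N = \lfloor \min(n/b, (\gamma/\epsilon)^p/8) \rfloor$, so that
$\ln N \gtrsim s$. The class $\U = \{\gamma\one_{\{i\}} : i \in [N]\}$ of functions
on $[N]$ has dimension at most $1$ at every scale. Apply Lemma~\ref{lem:block}
with $\V = -\U$, and then Lemma~\ref{lem:code} with $n_0 = N$ and
$\beta = \gamma$.

\paragraph{Third term}
Let $\beta = (1 + 4\kappa)\epsilon/2$, so that $\epsilon < \beta < 4\kappa\epsilon$.
Let $\U$ be the class of Lemma~\ref{lem:conflict} multiplied by $\beta$. Its values
are $0$, $\beta/2$ and $\beta$, and only $0$ and $\beta$ can differ by
$2\kappa\epsilon$ or more. Thus $(\kappa\epsilon)\dm(\U) \le 1$. Choose the parameter
$v$ of that lemma as the largest integer such that $b\,2^{17v} \le n$ and
$8 \cdot 2^{17v} \le (\beta/\epsilon)^p$. Then $v \gtrsim q$.
Lemma~\ref{lem:block} with $\V = -\U$ and Lemma~\ref{lem:code} with $N = 2^{v^2}$
give a lower bound of order $bv^2$.
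\end{proof}

The last assertion of Theorem~\ref{th:lower} shows that (\ref{eq:master}) is also
sharp for all $r \ge \ln q$. The condition on $n$ only excludes samples which, up
to a constant factor, are small enough to be shattered
(Lemma~\ref{lem:shatter}). The threshold $\frac12$ on $\kappa$ cannot be raised. If
$\epsilon < \beta < 2\kappa\epsilon$, the class of all $\{0,\beta\}$-valued functions
has dimension $0$ at the scale $\kappa\epsilon$, while its packing numbers grow
exponentially with $n$ for $p$ large enough.

\subsection{Comparison with the state of the art}

Write $d(\theta) = \max_k \theta\dm(\G_k)$, let $p$ be finite and let
$\epsilon \le M/2$. Up to constant factors, the dimension-free bounds on the
$\epsilon$-entropy of $\FGg$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{ll}
\hline
Lemmas 1 and 2 in \cite{Gue17} &
$C\, d\big( \frac{\epsilon}{45 C^{1/p}} \big)\, p^2 \ln^2 \frac{C^{1/p}M}{\epsilon}$ \\
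Lemma 1 in \cite{Gue17}, Theorem 2 in \cite{MusLauGue19} ($p \ge 3$) &
$C\, d\big( \frac{\epsilon}{36 p C^{1/p}} \big)\, p \ln \frac{p C^{1/p}M}{\epsilon}$ \\
Theorem~\ref{th:master}, $r = 1$ &
$C\, d\big( \frac{\epsilon}{3} \big)
\big( \ln \frac{CM}{\epsilon} + p \ln \frac{e\gamma}{\epsilon} + p^2 \big)$ \\
Theorem~\ref{th:master}, $r = 8$ &
$C\, d\big( \frac{\epsilon}{45} \big)
\big( \ln \frac{CM}{\epsilon} + p \ln \frac{e\gamma}{\epsilon} + p^{9/8} \big)$ \\
Theorem~\ref{th:master}, $r = \lfloor \ln(ep) \rfloor$ &
$C\, d\big( \frac{\epsilon}{6\ln(ep)} \big)
\big( \ln \frac{CM}{\epsilon} + p \ln \frac{e\gamma}{\epsilon} \big)$ \\
\hline
\end{tabular}
\end{center}

For a single class, Mendelson and Vershynin \cite{MenVer03} obtained the order
$d\ln(M/\epsilon)$ in the $L_2$-norm, at a scale that is a small multiple of
$\epsilon$. In the $L_\infty$-norm, Rudelson and Vershynin \cite{RudVer06}
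improved the bound of \cite{AloBenCesHau97} to
$d\ln(nM/(d\epsilon))\ln^{1/r}(n/d)$, at a scale of order $\epsilon/r$. The
trade-off between the exponent and the scale is therefore theirs. At a fixed
scale $\kappa\epsilon$ with $\kappa$ close to $\frac12$, the covering bounds of
\cite{AiyManMorShaWak26} and \cite{AloHanMorWak26} give
$d\ln(M/\epsilon)\ln^2 n$ in the $L_\infty$-norm and $d\ln^3(M/\epsilon)$ in the
$L_2$-norm. Corollary~\ref{cor:single} replaces them, for packing numbers, with
$d(\ln(M/\epsilon) + \ln^2(e + n/d))$ and $d\ln(M/\epsilon)$. The same two papers
show that a squared logarithm is needed to {\em cover} certain classes. The term
$q^2$ of Theorem~\ref{th:lower} requires more, namely a family whose members are
{\em pairwise} separated. We build it from a device of Pabbaraju \cite{Pab26}.

\section{Bound based on the $L_\infty$-norm}
\label{sec:infty}

In this section, the empirical margin risk is defined by $\phi_{\infty,\gamma}$.

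\subsection{State of the art}

The control term obtained in \cite{Gue17} is of order
$\sqrt{C d(\gamma/8)/m}\,\ln(Mm/\gamma)$. Attias and Kontorovich
\cite{AttKon24} bound the fat-shattering dimension of Lipschitz aggregations,
which include $\F_\G$, by a multiple of $Cd\ln^{1+1/r}(CM/\gamma)$, where $d$ is
measured at a scale of order $\gamma/r$. The logarithm of $m$ can be removed by
means of the following result of Zou (Theorem~2.1 in \cite{Zou26}), which builds
on \cite{AloHanMorWak26}. Let $\Psi \subset \{-1,1,\star\}^m$, and suppose that
every set of coordinates on which $\Psi$ realizes all the sign vectors has
cardinality at most $v$. Then
\begin{equation}
\label{eq:zou}
\E \max_{\psi \in \Psi} \frac1m \sum_{i=1}^m
\Big( \one_{\{\psi_i = \sigma_i\}} - \frac12 \Big) \lesssim \sqrt{\frac vm}.
\end{equation}

\subsection{Optimal dependency on $C$}

\begin{theorem}
\label{th:infty}
Let $\G$ satisfy Definition~\ref{def:G}. Let $\gamma \in (0,1]$,
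$\delta \in (0,1)$, $\kappa \in (0,\frac12)$ and $D > 0$, with
$\sum_k (\kappa\gamma)\dm(\G_k) \le D$. With probability at least $1 - \delta$, every
$g \in \G$ satisfies
$$
L(g) \le L_{\gamma,m}(g) + K \sqrt{\frac Dm \ln \frac{CM}{\gamma}}
+ \sqrt{\frac{\ln(1/\delta)}{2m}},
$$
where $K$ depends on $\kappa$ only. Conversely, for all integers $d \ge 2$ and
$m \ge Cd\ln(CM/\gamma)$, there are a law $P$ and a class $\G$, whose component
classes have dimension at most $d$ at every scale, such that
$\E \sup_g (L(g) - L_{\gamma,m}(g)) \gtrsim \sqrt{Cd\ln(CM/\gamma)/m}$.
\end{theorem}

\begin{proof}
Let $\psi_g(z)$ be $1$ if $f_g(z) \le 0$, $-1$ if $f_g(z) \ge \gamma$, and $\star$
otherwise. If the $\psi_g$ realize all the sign vectors on $v$ points, then
$\M_\infty(\gamma,\FGg,v) \ge 2^v$. Theorem~\ref{th:master} gives
$v/D \lesssim \ln(CM/\gamma) + \ln^2(e + v/D)$, and so $v \lesssim D\ln(CM/\gamma)$.

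Let $W = \sup_g (L(g) - L_{\gamma,m}(g))$. Introduce an independent sample
$(Z'_i)$, and exchange $Z_i$ and $Z'_i$ whenever $\sigma_i = -1$. This gives
\begin{align*}
\E W & \le \E \sup_g \frac1m \sum_{i=1}^m
\big( \one_{\{\psi_g(Z'_i) = 1\}} + \one_{\{\psi_g(Z_i) = -1\}} - 1 \big) \\
& = \E \sup_g \frac1m \sum_{i=1}^m
\Big( \one_{\{\psi_g(Z'_i) = \sigma_i\}} - \frac12
+ \one_{\{\psi_g(Z_i) = -\sigma_i\}} - \frac12 \Big).
\end{align*}
Split the supremum in two and apply (\ref{eq:zou}) to each part. Changing one
observation changes $W$ by at most $1/m$, so McDiarmid's inequality yields the
first assertion.

For the converse, use Lemma~\ref{lem:shatter}(b) with $\beta = \gamma$. Let $P$ be
uniform on $v$ of the points obtained, where $2 \le v \le m$ and
$v \gtrsim Cd\ln(CM/\gamma)$. If $P_m$ is the empirical measure, then
$W \ge \frac12 \sum_z |P(\{z\}) - P_m(\{z\})|$. By (\ref{eq:moment}), the
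expectation of the right-hand side is $\gtrsim \sqrt{v/m}$.
\end{proof}

\subsection{Discussion}

When the dimensions are known at a single scale and do not depend on $C$, the
optimal control term grows as $\sqrt{C\ln C}$. The ratio $M/\gamma$ cannot be
removed either, although the loss only sees values in $[0,\gamma]$. The reason is
that a difference of two large and simple component functions can be small and
complex (Lemma~\ref{lem:shatter}).

\section{Bound based on the $L_2$-norm}
\label{sec:two}

\subsection{State of the art}

With the loss $\phi_{2,\gamma}$, the inequality
$L(g) \le L_{\gamma,m}(g) + \frac2\gamma R_m(\FGg) + \sqrt{\ln(1/\delta)/(2m)}$ holds
for all $g \in \G$ with probability at least $1 - \delta$ (see \cite{Gue17}). The
Rademacher complexity has been studied under the following hypothesis.

\begin{hypothesis}
\label{hyp}
The class $\G$ satisfies Definition~\ref{def:G}, and there are $K_\G, d_\G > 0$
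such that $\epsilon\dm(\G_k) \le K_\G \epsilon^{-d_\G}$ for all $k \in [C]$ and all
$\epsilon > 0$.
\end{hypothesis}

Up to logarithms, the bounds of \cite{Gue17} grow as $C^{3/4}$ for $d_\G = 1$, as
$C$ for $d_\G = 2$, and as $C^{1/2 + 1/d_\G}$ for $d_\G > 2$. Musayeva, Lauer and
Guermeur \cite{MusLauGue19} obtained $\sqrt{C/m}\,\ln^{(d_\G+1)/2} C$ for
$d_\G < 2$, $\sqrt{C/m}\,\ln(C)\ln(m/C)\ln^{1/2} m$ for $d_\G = 2$, and
$\sqrt{C}\,m^{-1/d_\G}$ up to logarithms for $d_\G > 2$.

\subsection{Optimal dependency on $C$}

Under Hypothesis~\ref{hyp}, iterating the localization lemma removes the range
from the entropy bound. For a single class and a fixed $p$, this phenomenon is
due to \cite{RudVer06}.

\begin{lemma}
\label{lem:poly}
Under Hypothesis~\ref{hyp}, for all $p \in [1,\infty)$, $\epsilon > 0$,
$n \in \mathbb{N}^*$ and $k \in [C]$,
$$
\ln \M_p(\epsilon,\F_\G,n) \lesssim K_\G C (\ln C + p^2) \epsilon^{-d_\G}, \qquad
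\ln \M_p(\epsilon,\G_k,n) \lesssim K_\G p^2 \epsilon^{-d_\G}.
$$
\end{lemma}

\begin{proof}
Let $E \subset \G$ be a finite set, with $|E| \ge 2$, whose functions $f_g$ are
pairwise $\epsilon$-separated. For $j \ge 0$, let $\epsilon_j = 2^{j-1}\epsilon$ and
$\delta_j = 4^{-p(j+1)}$. Since
$\epsilon_0^p + \sum_j \delta_j \epsilon_{j+1}^p \le \epsilon^p$, every pair differs,
for some $j$, by at least $\epsilon_j$ on a proportion at least $\delta_j$ of the
points. Let $(i_v)$ and the nondecreasing sequence $(n_j)$ be given by
Lemma~\ref{lem:extraction}.

Start from an index $j$ with $\epsilon_{j+1} > 2M$ and go down to $j = 0$. At step
$j$, apply Lemma~\ref{lem:loc} to $z_{i_1},\ldots,z_{i_{n_j}}$ with $r = 1$, $J = 2$,
$\theta = \epsilon_j/3$, $\omega = \epsilon_{j+1}$ and
$D_j = K_\G C(\epsilon_j/3)^{-d_\G}$. The oscillation on these points becomes
smaller than $\epsilon_j$, which justifies the value of $\omega$ at the next step.
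The final set is a singleton. With $X = \ln|E|/D_0$, we have
$\ln(e + n_j/D_j) \lesssim \ln(e + 4X) + p(j+1)$, and therefore
$$
X \lesssim \sum_{j \ge 0} 2^{-jd_\G} \big( \ln C + p^2(j+1)^2 + \ln^2(e + 4X) \big).
$$
Hence $X \lesssim \ln C + p^2$. The second bound is the first one applied to
$\G_k \times (-\G_k) \times \{-M\}$.
\end{proof}

\begin{theorem}
\label{th:two}
Let $\G$ satisfy Hypothesis~\ref{hyp}, let $\gamma \in (0,1]$, and set
$N = \ln(e + \gamma^2 m/(K_\G C))$. Then
$$
R_m(\FGg) \lesssim
\begin{cases}
\gamma^{1 - d_\G/2} \sqrt{K_\G C \ln(C)/m} & \mbox{if } d_\G < 2, \\[1mm]
\sqrt{K_\G C/m}\; \min \big( N\sqrt{\ln C},\; N + \sqrt N \ln^2 C \big)
& \mbox{if } d_\G = 2, \\[1mm]
\big( K_\G C \ln(C)/m \big)^{1/d_\G} & \mbox{if } d_\G > 2.
\end{cases}
$$
Suppose that $K_\G\gamma^{-d_\G} \ge 2$ and $m \ge 2K_\G\gamma^{-d_\G}C\ln C$. For
$d_\G \ne 2$, the bound is attained up to a constant factor by some $\G$ and $P$.
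For $d_\G = 2$, some $\G$ and $P$ satisfy $R_m(\FGg) \gtrsim N\sqrt{K_\G C/m}$, so that
the bound is attained as soon as $N \ge \ln^4 C$.
\end{theorem}

\begin{proof}
Let $B = K_\G C$. Dudley's bound (see the appendix of \cite{Gue17}) states that for
$a \in [0,\gamma]$,
$$
\hat R_m(\FGg) \lesssim a + \frac1{\sqrt m} \int_a^\gamma
\sqrt{\ln \M_2(\epsilon,\FGg,m)} \, d\epsilon.
$$
By Lemma~\ref{lem:poly} and (\ref{eq:osc}), the integrand is
$\lesssim \sqrt{B\ln C}\,\epsilon^{-d_\G/2}$. In the three cases, take respectively
$a = 0$, $a = \min(\gamma,\sqrt{B/m})$ and $a = \min(\gamma,(B\ln(C)/m)^{1/d_\G})$.
This proves all the upper bounds except the second one for $d_\G = 2$.

\paragraph{Critical case: approximation}
Let $d_\G = 2$. Fix $\mathbf{z}_m$, and let $\|\cdot\|$ be the empirical
$L_2$-norm. Write $v_i(g) = \max_{k \ne y_i} g_k(x_i)$, and let $\nu_i(g,u) \in [C]$ be
the number of categories $k \ne y_i$ such that $g_k(x_i) \ge v_i(g) - u$. Let
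$p = 2\ln C$. We claim that for every $\epsilon > 0$, there is a set
$T_\epsilon \subset \mathbb{R}^m$ with $\ln|T_\epsilon| \lesssim B\epsilon^{-2}$ such
that for all $g \in \G$,
\begin{equation}
\label{eq:approx}
\min_{f \in T_\epsilon} \|f_{g,\gamma} - f\| \lesssim
\epsilon \big( 1 + p\sqrt{\Gamma(g,\epsilon)} \big), \quad \mbox{where} \quad
\Gamma(g,\epsilon) = \frac1m \sum_{i=1}^m
\ln \frac{\nu_i(g,13p\epsilon)}{\nu_i(g,\epsilon)}.
\end{equation}
The idea is to replace the maximum with an average over the categories that
are nearly maximal at a coarser scale.

Let $\delta = p\epsilon$, and take a $\delta$-net of each $\G_k$ in the empirical
$L_p$-norm. By Lemma~\ref{lem:poly}, the product of these nets has
log-cardinality $\lesssim B\epsilon^{-2}$. Let $\tilde g$ be its element that
approximates $g$, and let $\Delta_i = \max_k |g_k(x_i) - \tilde g_k(x_i)|$. Then
$\frac1m \sum_i \Delta_i^p \le C\delta^p$. As $p \ge 2$ and $3^p \ge C^2$,
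\begin{equation}
\label{eq:tail}
\frac1m \sum_{i=1}^m \Delta_i^2 \one_{\{\Delta_i > 3\delta\}}
\le \frac{C\delta^p}{(3\delta)^{p-2}} \le \frac{9\delta^2}{C} \lesssim \epsilon^2.
\end{equation}
Define
$$
I_i = \{ k \ne y_i : \tilde g_k(x_i) \ge v_i(\tilde g) - 7\delta \}, \qquad
\bar f_g(z_i) = \frac12 \Big( g_{y_i}(x_i) - \frac1{|I_i|} \sum_{k \in I_i} g_k(x_i) \Big).
$$
Every $k \in I_i$ satisfies $g_k(x_i) \ge v_i(g) - 7\delta - 2\Delta_i$. If
$\Delta_i > 3\delta$, this gives $|f_g(z_i) - \bar f_g(z_i)| \le 3\Delta_i$. If
$\Delta_i \le 3\delta$, then $I_i$ contains all the categories counted by
$\nu_i(g,\epsilon)$, and only categories counted by $\nu_i(g,13\delta)$, so that
$$
2|f_g(z_i) - \bar f_g(z_i)| \le
\epsilon + 13\delta \Big( 1 - \frac{\nu_i(g,\epsilon)}{\nu_i(g,13\delta)} \Big).
$$
Using (\ref{eq:tail}) and the inequality $(1-u)^2 \le \ln(1/u)$ for $u \in (0,1]$, we
obtain $\|f_g - \bar f_g\| \lesssim \epsilon(1 + p\sqrt{\Gamma(g,\epsilon)})$.

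For a fixed $\tilde g$, we have $\bar f_g(z_i) = \sum_k \pm w_{ik} g_k(x_i)$, with fixed
signs and fixed rational weights $w_{ik} \ge 0$ such that $\sum_k w_{ik} = 1$. Let
$W_k = \frac1m \sum_i w_{ik}$. When $W_k > 0$, let $\mu_k$ be the probability measure
that gives to $x_i$ a mass proportional to $w_{ik}$. It is the empirical measure of
a sequence with repetitions. By Jensen's inequality,
$$
\|\bar f_g - \bar f_{g'}\|^2 \le \sum_{k : W_k > 0} W_k \|g_k - g'_k\|_{L_2(\mu_k)}^2,
\qquad \mbox{with } \sum_k W_k = 1.
$$
By Lemma~\ref{lem:poly} in the $L_2$-norm, the functions $\bar f_g$ associated with
$\tilde g$ thus have an $\epsilon$-net of log-cardinality $\lesssim B\epsilon^{-2}$. The
image by $\pi_\gamma$ of the union of these nets over $\tilde g$ is a set
$T_\epsilon$ satisfying (\ref{eq:approx}).

\paragraph{Critical case: chaining}
The lengths of the links now depend on $g$, so we chain as in \cite{Tal14}. Let
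$\epsilon_j = 2^{-j}\gamma$, and let $j^*$ be the least positive integer with
$\epsilon_{j^*} \le \sqrt{B/m}$. Then $j^* \lesssim N$. Let $f_0 = 0$, and for $j \ge 1$ let
$f_j$ be a point of $T_{\epsilon_j}$ nearest to $f_{g,\gamma}$. The function
$\ln \nu_i(g,\cdot)$ is nondecreasing with values in $[0,\ln C]$. By telescoping,
$\sum_j \Gamma(g,\epsilon_j) \le \lceil \log_2(13p) \rceil \ln C$. Hence
(\ref{eq:approx}) and the Cauchy-Schwarz inequality give, for every $g$,
\begin{equation}
\label{eq:links}
\sum_{j=0}^{j^*} \frac{\|f_{g,\gamma} - f_j\|}{\epsilon_j} \lesssim N + \sqrt N \ln^2 C.
\end{equation}
As $g$ varies, $f_j - f_{j-1}$ takes at most $e^{A_j}$ values, where
$A_j = KB\epsilon_j^{-2}$ and $K$ is a constant. If $A_j < \ln 2$, this link does not
depend on $g$ and contributes nothing to $\hat R_m$. For the other levels, let $Y$ be
the smallest nonnegative number such that
$$
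\frac1m \sum_{i=1}^m \sigma_i (f_j - f_{j-1})(z_i)
\le Y \sqrt{A_j/m}\; \|f_j - f_{j-1}\|
$$
for all these $j$ and all $g$. Hoeffding's inequality gives
$\mathbb{P}(Y > u) \le \sum_j e^{A_j(1 - u^2/2)}$. Since these $A_j$ are at least $\ln 2$
and $A_{j+1} = 4A_j$, we have $\E Y \lesssim 1$. The remainder $f_{g,\gamma} - f_{j^*}$
contributes at most its norm. Thus $\hat R_m(\FGg)$ is at most a constant times
$\sqrt{B/m}$ times the supremum over $g$ of the sum in (\ref{eq:links}), as required.

\paragraph{Lower bounds}
Suppose that $\mathcal{Z}$ is divided into $v \le m$ cells of equal probability. By
(\ref{eq:moment}), the class of the $\{0,\beta\}$-valued functions that are constant on
the cells has Rademacher complexity $\gtrsim \beta\sqrt{v/m}$.

If $d_\G < 2$, let $\beta = \gamma$. If $d_\G > 2$, let
$\beta = (B\ln(C)/m)^{1/d_\G} \le \gamma$. The class of Lemma~\ref{lem:shatter}(a) with
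$d = \lfloor K_\G\beta^{-d_\G} \rfloor \ge 2$ satisfies Hypothesis~\ref{hyp}, because its
dimensions vanish at scales above $\beta$. Let $P$ be uniform on the points given by
that lemma, or on $m$ of them if there are more. The preceding observation gives
both lower bounds.

If $d_\G = 2$, let $d_0 = \lfloor \frac34 K_\G\gamma^{-2} \rfloor \ge 1$, and let $j_0$ be the
largest integer with $\lfloor C/2 \rfloor d_0 4^{j_0} \le m$. Then $j_0 \ge 1$ and
$j_0 \gtrsim N$. On a set of $d_0 4^{j_0}$ points, take for each $j \in [j_0]$ a partition
into $d_0 4^j$ cells of equal size. Let $\U$ consist of the sums
$\sum_{j=1}^{j_0} \gamma 2^{-j}\omega_j$, where $\omega_j$ is $\{0,1\}$-valued and constant on
the cells of partition $j$. Given $\epsilon$, let $j \ge 0$ be the least integer with
$\gamma 2^{-j} \le 2\epsilon$. Two sums with the same first $j$ terms differ everywhere by
less than $2\epsilon$, so they cannot realize different sign vectors on an
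$\epsilon$-shattered set. Hence
$\epsilon\dm(\U) \le \sum_{i=1}^j d_0 4^i \le K_\G\epsilon^{-2}$. Apply
Lemma~\ref{lem:block} with $\V = -\U$ and $d = 1$, and let $P$ be uniform. The $\omega_j$
can be chosen independently, so that
$$
R_m(\FGg) \gtrsim \sum_{j=1}^{j_0} \gamma 2^{-j}
\sqrt{\lfloor C/2 \rfloor d_0 4^j/m} \gtrsim N\sqrt{B/m}.
$$
\end{proof}

\subsection{Discussion}

For fixed $K_\G$ and $\gamma$ with $K_\G\gamma^{-d_\G} \ge 2$, and for $m$ large enough in
terms of $C$, the worst-case Rademacher complexity has the exact order
$$
\sqrt{\frac{C\ln C}{m}} \quad (d_\G < 2), \qquad
\sqrt{\frac Cm}\,\ln m \quad (d_\G = 2), \qquad
\Big( \frac{C\ln C}{m} \Big)^{1/d_\G} \quad (d_\G > 2).
$$
The phase transition in the dependency on $C$ observed in \cite{Gue17} is thus real.
The factor $\ln C$ is present on both sides of the transition, where one scale
dominates. It is absent at the transition itself, where all the scales contribute
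equally. Indeed, it is paid only at scales where the number of nearly maximal
categories drops, and at a given point the product of these drops is at most $C$.

\section{Conclusions and open questions}
\label{sec:conclusions}

We have determined the order of the $L_p$-norm Sauer-Shelah lemma for margin
multi-category classifiers in two ranges of scales: $\kappa\epsilon$ with
$\frac14 < \kappa < \frac12$, and scales of order $\epsilon/\ln(eq)$ or smaller. The
resulting guaranteed risks have an optimal dependency on $C$.

Two questions are not settled here. At the intermediate scales, the first two
terms of (\ref{eq:master}) remain necessary, but we do not prove that the exponent
$1 + 1/r$ of the third one is the best possible. For $d_\G = 2$, our upper and lower
bounds differ by a factor of order at most $\sqrt{\ln C}$ when $N < \ln^4 C$.

\appendix

\section{Basic results and technical lemmas}

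We use two elementary inequalities. For $Q \in \mathbb{N}$ and a real $D > 0$, taking
$w = D/(D+Q)$ gives
\begin{equation}
\label{eq:binom}
\sum_{j \le D} \binom Qj \le w^{-D}(1 + w)^Q \le \big( e(1 + Q/D) \big)^D.
\end{equation}
If $S$ is a sum of independent centered variables bounded by $1$ in absolute value,
and $\E S^2 \ge \frac12$, then $\E S^4 \le 5(\E S^2)^2$, and H\"older's inequality gives
\begin{equation}
\label{eq:moment}
\E|S| \ge (\E S^2)^{3/2} (\E S^4)^{-1/2} \ge \sqrt{\E S^2/5}.
\end{equation}

The next lemma is our main combinatorial result. Counting shattered sets goes back to
Pajor \cite{Paj85}, and to \cite{AloBenCesHau97,MenVer03} for real-valued functions.
For a single class, the doubly exponential tails in (a) are those of the separation
lemma of \cite{RudVer06}. We replace the separating tree of that paper with the
maximization of a ratio (a ratio of this kind is also used, for binary classes, in
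\cite{SST26}). Taking the {\em product} of the counts over the categories is what
allows us to control a maximum.

\begin{lemma}
\label{lem:comb}
Let $\theta, D > 0$ satisfy $\sum_k \theta\dm(\G_k) \le D$, let $J \in \mathbb{N}^*$, and set
$\eta = 2\theta/J$. Consider finitely many sites $t$, each with an integer $a_t$, and
define
$$
\xi_{k,t}(g) = \max(\lceil g_k(x_t)/\eta \rceil, a_t) \quad (k \in \Lambda_t), \qquad
H_t = \max_{k \in \Lambda_t} \xi_{k,t}.
$$
Let $E \subset \G$ be finite and nonempty, let
$Q \ge \sum_t \sum_{k \in \Lambda_t} (\max_E \xi_{k,t} - \min_E \xi_{k,t})$, and let
$\alpha \ge 1$. There is a nonempty set $E' \subset E$ with
$\ln(|E|/|E'|) \le \alpha D\ln(e(1 + Q/D))$ such that the following holds for every site
$t$, under the uniform probability $\mu$ on $E'$.
\begin{enumerate}
\item[(a)] For every $r \in \mathbb{N}^*$, some interval with integer endpoints and length
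$(2r-1)J$ contains $H_t$ with probability at least $1 - 2e^{-\alpha^r/2}$.
\item[(b)] If $\alpha = 2$, then for every $\lambda \ge 1$ there are an integer $c$ and a
set $\Lambda' \subset \Lambda_t$ with $|\Lambda'| \le e^{3\lambda}$ such that, with
probability at least $1 - 2e^{-\lambda}$, we have $H_t \ge c$ and $\xi_{k,t} \le c + J$ for
all $k \in \Lambda_t \setminus \Lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A {\em $k$-test} is a pair $(t,a)$ with $k \in \Lambda_t$ and $a \in \mathbb{Z}$. Its two sides
are the conditions $\xi_{k,t} \le a$ and $\xi_{k,t} > a + J$. A set of $k$-tests is
{\em shattered} by $A \subset E$ if every choice of one side for each test is realized by
an element of $A$. Let $\Sigma_k(A)$ be the number of such sets. The empty set is
counted if $A \ne \emptyset$, and $\Sigma_k(\emptyset) = 0$. Let
$\Sigma = \prod_{k=1}^C \Sigma_k$.

A test in a shattered set satisfies $a_t \le \min_E \xi_{k,t} \le a < \max_E \xi_{k,t}$.
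There are at most $Q$ such tests over all the categories, and their sides read
$g_k(x_t) \le a\eta$ and $g_k(x_t) > a\eta + 2\theta$. The tests of a shattered set
therefore have distinct points $x_t$, and these points are $\theta$-shattered by $\G_k$.
Choosing one shattered set for each category thus amounts to choosing at most $D$
tests among at most $Q$. By (\ref{eq:binom}), $\Sigma(E) \le (e(1 + Q/D))^D$.

Let $A^-$ and $A^+$ be the subsets of $A$ that lie on the two sides of a $k$-test.
Neither of them shatters a set containing this test. A set shattered by one of them
is shattered by $A$. If it is shattered by both, then $A$ also shatters it after the
test has been added. Hence
\begin{equation}
\label{eq:super}
\Sigma_k(A^-) + \Sigma_k(A^+) \le \Sigma_k(A).
\end{equation}

Let $E'$ maximize $|A|/\Sigma(A)^\alpha$ over the nonempty subsets $A$ of $E$. Then
$|E'| \ge |E|/\Sigma(E)^\alpha$, which is the announced bound on the cost. Moreover, every
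$A \subset E'$ satisfies
\begin{equation}
\label{eq:extremal}
\mu(A) \le \prod_{k=1}^C \Big( \frac{\Sigma_k(A)}{\Sigma_k(E')} \Big)^\alpha,
\end{equation}
where each factor is at most $1$ and is nondecreasing in $A$.

Fix a site, drop it from the notation of $\xi$ and $H$, and let
$\zeta_k(a) = \mu(\xi_k > a + J)^{1/\alpha}$. By (\ref{eq:extremal}) and (\ref{eq:super}),
applied to subsets of $E'$,
$$
\zeta_k(a) \le \frac{\Sigma_k(\{\xi_k > a + J\})}{\Sigma_k(E')}
\le 1 - \frac{\Sigma_k(\{\xi_k \le a\})}{\Sigma_k(E')}.
$$
Using (\ref{eq:extremal}) again, we obtain for every nonempty
$\Lambda \subset \Lambda_t$
\begin{equation}
\label{eq:key}
\mu \Big( \max_{k \in \Lambda} \xi_k \le a \Big) \le
\prod_{k \in \Lambda} (1 - \zeta_k(a))^\alpha.
\end{equation}
For $\Lambda = \{k\}$, this reads $1 - \zeta_k(a - J)^\alpha \le (1 - \zeta_k(a))^\alpha$. Since
$u^\alpha \le u$ on $[0,1]$, it implies
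\begin{equation}
\label{eq:tower}
\zeta_k(a) \le \zeta_k(a - J)^\alpha \qquad \mbox{and} \qquad
1 - \zeta_k(a - J) \le (1 - \zeta_k(a))^\alpha.
\end{equation}
Let $S(a) = -\sum_{k \in \Lambda_t} \ln(1 - \zeta_k(a))$. This function is nonincreasing,
infinite for $a$ small enough and zero for $a$ large enough. By its definition,
(\ref{eq:key}) and (\ref{eq:tower}),
$$
\sum_{k \in \Lambda_t} \zeta_k(a) \le S(a), \qquad
\mu(H \le a) \le e^{-\alpha S(a)}, \qquad S(a - J) \ge \alpha S(a).
$$

To prove (a), let $b$ be the least integer with $S(b) \le \frac12$. Then
$$
\mu(H \le b - 1 - (r-1)J) \le e^{-\alpha^r S(b-1)} \le e^{-\alpha^r/2}
$$
and
$$
\mu(H > b + rJ) \le \sum_k \zeta_k(b + (r-1)J)^\alpha
\le \sum_k \zeta_k(b)^{\alpha^r} \le 2^{-\alpha^r} \le e^{-\alpha^r/2}.
$$
The interval $[b - (r-1)J, b + rJ]$ is suitable.

To prove (b), let $c$ be the least integer with $S(c) \le \lambda$, and let
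$\Lambda' = \{k \in \Lambda_t : \zeta_k(c) > e^{-2\lambda}\}$. Then
$|\Lambda'| \le \lambda e^{2\lambda} \le e^{3\lambda}$ and $\mu(H \le c - 1) \le e^{-2\lambda}$.
The probability that $\xi_k > c + J$ for some $k \in \Lambda_t \setminus \Lambda'$ is at most
$\sum_{k \notin \Lambda'} \zeta_k(c)^2 \le \lambda e^{-2\lambda} \le e^{-\lambda}$.
\end{proof}

The following is a multi-scale form of the probabilistic extraction principle used
in \cite{MenVer03,Gue17}.

\begin{lemma}
\label{lem:extraction}
Let $E$ index a finite family of at least two functions, let $z_1,\ldots,z_n$ be
points, and let $\epsilon_j > 0$ and $\delta_j \in (0,1]$. Suppose that every pair of these
functions differs, for some $j$, by at least $\epsilon_j$ at $z_i$ for at least
$\delta_j n$ indices $i$. Let $n_j = \lceil 2\ln|E|/\delta_j \rceil \le 4\ln|E|/\delta_j$. Then
there is a sequence $(i_v)_{v \ge 1}$ in $[n]$ such that every pair differs, for some $j$,
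by at least $\epsilon_j$ at one of the points $z_{i_1},\ldots,z_{i_{n_j}}$.
\end{lemma}

\begin{proof}
Draw the $i_v$ independently and uniformly. A given pair fails with probability at
most $(1 - \delta_j)^{n_j} \le |E|^{-2}$, and there are fewer than $|E|^2$ pairs.
\end{proof}

The remaining lemmas serve the lower bounds.

\begin{lemma}
\label{lem:block}
Let $\U$ and $\V$ be finite classes of functions from a finite set $\mathcal{T}$ into
$[-M,M]$, let $d \in \mathbb{N}^*$, and let $b = d\lfloor C/2 \rfloor$. There is a finite class
$\G$ with $\theta\dm(\G_k) \le d\max(\theta\dm(\U),\theta\dm(\V))$ for all $k$ and $\theta$,
such that the restriction of $\F_\G$ to some $b$ disjoint copies of $\mathcal{T}$ in
$\mathcal{Z}$ is the product of $b$ copies of $\frac12(\U - \V)$. If $\V = -\U$, this
restriction contains $\U^b$.
\end{lemma}

\begin{proof}
Let $\mathcal{X}$ consist of $b$ copies of $\mathcal{T}$. Assign $d$ copies to each pair of
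categories $(2j-1,2j)$, and give their points the label $2j-1$. On each of these copies,
independently, $g_{2j-1}$ ranges over $\U$ and $g_{2j}$ over $\V$. All the other values of
the component functions are $-M$.
\end{proof}

\begin{lemma}
\label{lem:code}
Let $\U$ be a family of $N \ge 2$ functions on $n_0$ points, any two of which differ by at
least $\beta > \epsilon$ at some point. Suppose that the restriction of $\F$ to $b$ disjoint
groups of $n_0$ points contains $\U^b$. If $bn_0 \le n$ and $8n_0 \le (\beta/\epsilon)^p$, then
$\ln \M_p(\epsilon,\F,n) \ge \frac b6 \ln N$. For $p = \infty$, the second condition is void.
\end{lemma}

\begin{proof}
A Hamming ball of radius $b/4$ in $\U^b$ has at most $2^{0.82b}(N-1)^{b/4} \le N^{5b/6}$
elements. A greedy choice thus gives at least $N^{b/6}$ words that pairwise differ in at
least $b/4$ groups. Form a sequence of $n$ points in which each of the $bn_0$ points
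appears at least $\lfloor n/(bn_0) \rfloor \ge n/(2bn_0)$ times. Any two words differ by at
least $\beta$ on a proportion at least $1/(8n_0)$ of this sequence.
\end{proof}

\begin{lemma}
\label{lem:shatter}
Let $d \ge 2$ and $\beta \in (0,1]$. There are a finite class $\G$, whose component classes
have dimension at most $d$ at every scale, and $v \ge 2$ points of $\mathcal{Z}$ on which
$\F_\G$ realizes every $\{0,\beta\}$-valued function. One can require either of the
following:
\begin{enumerate}
\item[(a)] $v \gtrsim Cd\ln C$, and the component functions have values in
$\{-\beta,\beta\}$;
\item[(b)] $v \gtrsim Cd\ln(CM/\beta)$, and the component functions have values in
$[-M,M]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Eisenstat \cite{Eis09} proved that there are set systems of VC dimension $2$ whose
$k$-fold unions shatter $\gtrsim k\ln k$ points. For bounded $k$, one can use instead the
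singletons and the empty set, whose $k$-fold unions shatter $k$ points. Take $k = C - 1$,
and let $\mathcal{X}$ consist of $\lfloor d/2 \rfloor$ copies of the shattered set. For
$l < C$, let $\G_l$ consist of the functions $\beta(2 \cdot \one_S - 1)$, where $S$ coincides
on each copy with the trace of a member of the system. Let $\G_C$ contain only the
constant $\beta$. Then $f_g(\cdot,C)$ is $0$ on the union of the $C - 1$ sets chosen and
$\beta$ elsewhere. This proves (a).

Suppose that $n_0 = \lfloor \log_2(M/\beta) \rfloor \ge 1$, and enumerate the
$\{0,1\}$-valued functions on $[n_0]$ as $\omega_j$, $0 \le j < 2^{n_0}$. Let
$\U = \{\beta(j + \omega_j)\}_j$ and $\V = \{\beta(j - \omega_j)\}_j$. Both classes have values
in $[-M,M]$ and are totally ordered pointwise, so their dimensions are at most $1$.
Moreover, $\frac12(\U - \V)$ contains every $\beta\omega_j$. Lemma~\ref{lem:block} gives
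$v = d\lfloor C/2 \rfloor n_0$. The better of the two constructions proves (b).
\end{proof}

The last lemma adapts the device by which Pabbaraju \cite{Pab26} makes the terms of a
DNF pairwise incompatible. Two blocks of variables are compared along random
sequences, and each one reads the other as far as its own first hit.

\begin{lemma}
\label{lem:conflict}
For every $v \in \mathbb{N}^*$, there is a family of $2^{v^2}$ functions with values in
$\{0,\frac12,1\}$, on a set of at most $2^{17v}$ points, such that any two of the functions
differ by $1$ at some point, and there are no two points on which the family realizes
all four vectors of $\{0,1\}^2$.
\end{lemma}

\begin{proof}
Let $W = [2^v]$. For $j \in [v]$ and $a \in W$, draw independent infinite strings
$\chi_j(a)$ of uniform bits. For $a \ne a'$, let $\tau_j(a,a') \ge 1$ be the first position
at which $\chi_j(a)$ and $\chi_j(a')$ differ. For a fixed pair, these variables are
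independent and $\E (3/2)^{\tau_j} = 3$. The probability that $\sum_j \tau_j(a,a') > 7v$ for
some pair is thus at most $(4 \cdot 3 \cdot (2/3)^7)^v < 1$. Fix strings for which
$\sum_j \tau_j(a,a') \le 7v$ for all $a \ne a'$.

The functions are indexed by $W^v$. Given $w,w' \in W^v$ and an index $i$ with
$w_i \ne w'_i$, let $A$ be the set of the $u \in W^v$ such that $u_i = w_i$ and, for all
$j \ne i$, the strings $\chi_i(u_j)$ and $\chi_i(w_j)$ have the same first
$\tau_j(w_i,w'_i)$ bits. Define $A'$ in the same way with $w$ and $w'$ exchanged. These
sets are disjoint. The points of the domain are the triples $(i,A,A')$ so obtained. At
such a point, the function of index $u$ equals $1$ if $u \in A$, $0$ if $u \in A'$, and
$\frac12$ otherwise. Since $w \in A$ and $w' \in A'$, any two functions differ by $1$
somewhere. A point is determined by $i$, $w_i$, $w'_i$ and at most $14v$ bits, so there are
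at most $v2^{16v} \le 2^{17v}$ points.

Consider two points $(i,A,A')$ and $(j,B,B')$. Let $a \ne a'$ be the values of $u_i$ on $A$
and $A'$, and let $b \ne b'$ be the values of $u_j$ on $B$ and $B'$. If $i = j$, then $u_j$ is
constant on $A$, so $A$ does not meet both $B$ and $B'$. If $i \ne j$, we may assume by
symmetry that $\tau_j(a,a') \ge \tau_i(b,b')$. The first $\tau_j(a,a')$ bits of $\chi_i(u_j)$
are constant on $A$, whereas $\chi_i(b)$ and $\chi_i(b')$ differ within these bits. Again,
$A$ does not meet both $B$ and $B'$. In either case, one of the four vectors is missing.
\end{proof}

\end{document}
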